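\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\cK{{\mathcal K}}
\def\cD{{\mathcal D}}
\def\cZ{{\mathcal Z}}
\def\SL{{\bf SL}}
\def\Sp{{\bf Sp}}
\def\Re{\operatorname{Re}}
\def\Res{\operatorname*{Res}}
\def\eps{\varepsilon}
\def\sumf{\sideset{}{^\flat}\sum}

\title[Special Bessel periods on ${\bf GSp}(2)$]{Determination of Siegel cusp forms by special Bessel periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 11F46, secondary 11F30, 11F67}

\begin{document}

\begin{abstract}
To a Siegel cusp form of degree two, level one and even weight, attach the sums of its Fourier coefficients over the class groups of imaginary quadratic fields. We prove that the kernel of this map is exactly the span of the non-lifted eigenforms whose spinor $L$-function vanishes at the center. The proof rests on the meromorphic continuation of a Dirichlet series over fundamental discriminants, whose residue is the product of that central value and a Fourier--Jacobi period.
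\end{abstract}
\maketitle

\section{Introduction}\label{sec:Intro}

The Bessel periods of a Siegel cusp form of degree two are character sums of its Fourier coefficients over class groups, and their absolute squares are central $L$-values. Kowalski--Saha--Tsimerman \cite{KST} and Kuga--Tsuzuki \cite{KT} study these periods for a fixed quadratic field, on average over cusp forms. Here we fix the cusp form, let the field vary, and ask how much of the form its periods retain. If all class group characters are allowed, they retain everything, by Saha's theorem on fundamental Fourier coefficients \cite{Sa}. We allow only the trivial character, which is the one in B\"ocherer's original conjecture. This leaves a single number for each field.

Let $k$ be even and let $S_k$ be the space of cusp forms of weight $k$ on $\Sp_2(\Z)\subset{\bf GL}_4(\Z)$. We identify a positive half-integral matrix $T$ with a binary form $[t,r,n]=tX^2+rXY+nY^2$, put $D(T)=4tn-r^2$, and normalize the Fourier coefficients of $F\in S_k$ by
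\[
F(Z)=\sum_{T}a_F(T)\,D(T)^{k/2-3/4}\,e^{2\pi i\operatorname{tr}(TZ)} .
\]
We call $D>0$ \emph{fundamental} if $-D$ is a fundamental discriminant, and write $\chi_D=\bigl(\frac{-D}{\cdot}\bigr)$. The \emph{special Bessel period} is
\[
B_F(D)=\sum_{\substack{T\bmod \SL_2(\Z)\\ D(T)=D}}\frac{a_F(T)}{\epsilon(T)},
\]
where $\epsilon(T)$ is the order of the stabilizer of $T$. Up to normalization this is $R(F,\Q(\sqrt{-D}),{\bf 1})$ of \cite{KT}. By a \emph{non-lift} we mean a Hecke eigenform which is not a Saito--Kurokawa lift. For a non-lift $F$ and fundamental $D$, Furusawa and Morimoto \cite{FM} proved that
\begin{align}
|B_F(D)|^2=C_F\,D^{1/2}\,L(\tfrac12,F)\,L(\tfrac12,F\times\chi_D),\qquad C_F>0,\label{FM}
\end{align}
where $L(s,F)$ is the spinor $L$-function. Let $\cK_k\subset S_k$ be the span of the non-lifts with $L(\frac12,F)=0$. By \eqref{FM} the periods vanish on $\cK_k$. Our main result says that nothing else is lost.

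\begin{thm}\label{Main-T1}
Let $S$ be a finite set of primes. For $F\in S_k$, not necessarily an eigenform, the following are equivalent.
\begin{itemize}
\item[(i)] $F\in\cK_k$.
\item[(ii)] $B_F(D)=0$ for every fundamental $D$.
\item[(iii)] There is $\delta>0$ such that $B_F(D)=O(D^{-\delta})$ for the fundamental $D$ with $\chi_D(p)=-1$ for all $p\in S$.
\end{itemize}
\end{thm}

\begin{cor}\label{Main-C}
Let $F,F'\in S_k$ be Hecke eigenforms outside $\cK_k$.
\begin{itemize}
\item[(i)] If $B_F(D)=B_{F'}(D)$ for all but finitely many fundamental $D$, then $F=F'$.
\item[(ii)] The field generated by the ratios of the numbers $D^{k/2-3/4}B_F(D)$, $D$ fundamental, contains the Hecke eigenvalues of $F$.
\end{itemize}
\end{cor}

By \eqref{FM}, the theorem also shows that a non-lift with $L(\frac12,F)\neq0$ has infinitely many non-vanishing imaginary quadratic twists with prescribed inert primes.

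In degree one, the analogous periods are Fourier coefficients of half-integral weight. Determination theorems for them are due to Luo and Ramakrishnan \cite{LR} for eigenforms and to Saha \cite{Sa} in general; see also Jin \cite{Ji}. The proofs in \cite{LR} and \cite{Sa} evaluate a mean square. For $B_F(D)$ that would be a first moment of quadratic twists of an $L$-function of degree four, for which no asymptotic formula is known ({\it cf}.\ \cite{RY} for the family of all Dirichlet twists). We use a linear average instead. Let $\varphi_t$ denote the $t$-th Fourier--Jacobi coefficient of $F$; the remaining notation is fixed in \S\ref{sec:Jacobi}.

\begin{thm}\label{Main-T2}
There is an absolute constant $p_0\geq2$ with the following property. Let $F\in S_k$ be a non-lift, let $t$ be $1$ or an odd prime, and let $\psi$ be a cuspidal Jacobi newform of weight $k$ and index $t$. Let $S_0$ be a finite set of primes containing the primes $p\leq p_0$ and $p\mid t$. Then
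\[
\sum_{D}B_F(D)\,\overline{C_\psi(D)}\,D^{-s},
\]
summed over the fundamental $D$ with $t\mid D$ and $\chi_D(p)=-1$ for $p\in S_0\setminus\{t\}$, continues holomorphically to $\Re(s)>51/52$, except for at most a simple pole at $s=1$. The residue is a non-zero multiple of $(\varphi_t,\psi)\,L(\frac12,F)$.
\end{thm}

The source of the pole is the following. Without the restriction to fundamental $D$, the series is essentially the Rankin--Selberg convolution of $F$ with a Saito--Kurokawa lift. The residue of the Siegel Eisenstein series at its second pole is the central value of a Klingen Eisenstein series. This is a first term identity of the type proved by Kudla--Rallis \cite{KR} and Ikeda \cite{Ik} (see also \cite[\S4]{CG}). The Klingen integral was computed by Kohnen and Skoruppa \cite{KS} and gives $L(\frac12,F)$.

The main difficulty is that a secondary pole has to survive the passage to fundamental discriminants. A similar problem arises for the cubic moment of quadratic Dirichlet $L$-functions \cite{DW}. We replace the M\"obius sieve by one built from Hecke relations, in which a prime $p$ essentially costs only level $p$. The resulting estimate is exactly on the borderline, and Heath-Brown's large sieve \cite{HB} supplies the saving. Finally, the dependence of the residue on whether $p$ is inert or ramified reveals the Hecke eigenvalue of $F$ at $p$, and this separates the eigenforms.

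Our results have limits. We treat only level one and scalar weight, and we do not decide whether $\cK_k=0$. The signs of the periods are used, so we do not prove that the values $L(\frac12,F\times\chi_D)$ alone determine $F$.

The paper is organized as follows. \S\ref{sec:Prel} collects facts on Siegel, half-integral weight and Jacobi forms. In \S\ref{sec:RS} we prove the first term identity in the form we need, and a bound for convolutions which is uniform in the level. In \S\ref{sec:Res} the residue is factored into local densities. The sieve and the proofs of the main results occupy \S\ref{sec:Av}. The local computations are postponed to \S\ref{sec:Local}.

\section{Preliminaries}\label{sec:Prel}

We write $\sigma=\Re(s)$, and $\sum^\flat$ for a sum over square-free integers. A superscript $N$ or $S$ on an Euler product removes the factors at the primes dividing $N$ or lying in $S$.

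\subsection{Siegel cusp forms}
If $F\in S_k$ is an eigenform, write $\ell^{k-3/2}\lambda_F(\ell)$ for the eigenvalue of $T(\ell)$. Then (\cite{An})
\begin{align}
\sum_{\ell\geq1}\lambda_F(\ell)\ell^{-s}=\frac{L(s,F)}{\zeta(2s+1)}.\label{HeckeF}
\end{align}
For a non-lift, $L(s,F)$ is entire (see \cite{PSS}) and the Satake parameters have absolute value $1$ (\cite{We}). For any $F\in S_k$ the series $\sum_{T\bmod\SL_2(\Z)}|a_F(T)|^2D(T)^{-s}$ converges for $\sigma>3/2$. Class numbers are $O(D^{1/2+\eps})$, so the Cauchy--Schwarz inequality gives
\begin{align}
\sum_{D\leq Y}|B_F(D)|^2\ll Y^{2+\eps}.\label{Bmean}
\end{align}

\subsection{Forms of half-integral weight}
A \emph{sequence of level $N$} is a function $c$ on the positive integers such that $\sum_Dc(D)D^{k/2-3/4}q^D$ is a cusp form of weight $k-\frac12$ on $\Gamma_0(4N)$. We set $c(x)=0$ for $x\notin\Z$. The pairing
\[
\langle c,c'\rangle=\Res_{v=1}\sum_Dc(D)\overline{c'(D)}D^{-v}
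\]
is a constant multiple of the Petersson product normalized by the volume. For $p\nmid2N$ the Hecke operator
\[
T_pc(D)=c(p^2D)+\chi_D(p)p^{-1/2}c(D)+c(D/p^2)
\]
is self-adjoint. Let $f$ be an elliptic newform of weight $2k-2$ with normalized eigenvalues $\lambda_f(p)\in[-2,2]$. We say that $c$ \emph{belongs to $f$} if $T_pc=\lambda_f(p)c$ for all $p\nmid 2N$. In that case, for $p\nmid 2N$ and $p^2\nmid D$,
\begin{align}
c(Dp^{2n})=\gamma_p(n,\chi_D(p))\,c(D),\qquad\sum_{n\geq0}\gamma_p(n,\chi)X^n=\frac{1-\chi p^{-1/2}X}{1-\lambda_f(p)X+X^2}.\label{gamma}
\end{align}
Also $|c(p^2D)|\leq3|c(D)|+|c(D/p^2)|$ for all $D$, whence
\begin{align}
\sum_{p^2\mid D}|c(D)|^2D^{-v}\leq20\,p^{-2}\sum_D|c(D)|^2D^{-v}\qquad(v>1).\label{psquare}
\end{align}

For odd $p$ and $\chi\in\{0,\pm1\}$, let $I_{p,\chi}$ be the indicator function of the $D$ with $p^2\nmid D$ and $\chi_D(p)=\chi$. Let $I_{2,-1}$ be that of $D\equiv3\pmod 8$. Multiplication by $I_{p,\chi}$ multiplies the level of a sequence by a power of $p$, and commutes with the Hecke operators at the other primes.

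\begin{lem}\label{density}
Let $c\neq0$ be a sequence of level $N$ belonging to $f$. For $p\nmid2N$, and for $\Phi_p$ equal to some $I_{p,\chi}$ or to ${\bf 1}_{p\mid D}$, put $\delta_p(\Phi_p)=\langle\Phi_pc,c\rangle/\langle c,c\rangle\in[0,1]$. Then for finitely many distinct such primes,
\[
\Bigl\langle c\prod_p\Phi_p,\,c\Bigr\rangle=\langle c,c\rangle\prod_p\delta_p(\Phi_p).
\]
Moreover $\delta_p({\bf 1}_{p\mid D})=p^{-1}$ and $\delta_p(I_{p,0})\geq p^{-1}-20p^{-2}$.
\end{lem}

\begin{proof}
At each $p\nmid2N$ the adelization of $c$ is a spherical Hecke eigenvector in a unitary representation of the metaplectic cover of $\SL_2(\Q_p)$. Under finitely many of these groups it therefore generates an irreducible representation, in which it is a pure tensor. By finite Fourier expansion, multiplication by $\Phi_p$ is a linear combination of unipotent elements at $p$. This gives the product formula.

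For a unit $u$, the element $\left[\begin{smallmatrix}1&u/p\\0&1\end{smallmatrix}\right]$ of the metaplectic group is $\bigl(\frac up\bigr)$ times an element of one fixed $\SL_2(\Z_p)$-double coset above ${\rm diag}(p^{-1},p)$. Hence $\langle e^{2\pi iuD/p}c,c\rangle$ is proportional to $\bigl(\frac up\bigr)$. Averaging over all $u$ modulo $p$ gives $\delta_p({\bf 1}_{p\mid D})=p^{-1}$. The last assertion now follows from \eqref{psquare}.
\end{proof}

\subsection{Jacobi forms}\label{sec:Jacobi}
Let $\varphi$ be a Jacobi cusp form of weight $k$ and index $t$ on $\Gamma_0(N)\ltimes\Z^2$. We write its $(n,r)$-th coefficient as $a_\varphi(T)D(T)^{k/2-3/4}$, where $T=[t,r,n]$. We denote the same form by $[t,r]_D$, where $D=D(T)$. Put
\[
C_\varphi(D)=\sum_{r}a_\varphi([t,r]_D),\qquad(\varphi,\varphi')=\Res_{v=1}\sum_D\sum_{r}a_\varphi\overline{a_{\varphi'}}([t,r]_D)\,D^{-v},
\]
where $r$ runs modulo $2t$ with $r^2\equiv-D\pmod{4t}$. By the theta decomposition \cite[\S5]{EZ}, $(\varphi,\varphi')$ is $t^{1-k}$ times the volume-normalized Petersson product, up to a constant depending only on $k$. If $N=1$, then $C_\varphi$ is a sequence of level $t$, and $\varphi\mapsto C_\varphi$ is Hecke equivariant ({\it loc.\ cit.}).

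For $\ell$ prime to $tN$, define operators from index $t$ to index $t\ell$ and back by
\begin{align*}
a_{V_\ell\psi}([t\ell,r,n])&=\sum_{e\mid(\ell,r,n)}e^{1/2}\,a_\psi([t,r/e,n\ell/e^2]),\\
a_{V_\ell^*\varphi}([t,r]_D)&=\sum_{ej=\ell}j^{-1/2}\sum_{\substack{r'\bmod 2tj,\ r'\equiv r\ (2t)\\ r'^2\equiv-D\ (4tj)}}a_\varphi\bigl(e\,[tj,r']_D\bigr).
\end{align*}
Then
\begin{align}
(\varphi,V_\ell\psi)=\ell^{-1/2}(V_\ell^*\varphi,\psi).\label{adjoint}
\end{align}
If $\psi$ has the Hecke eigenvalues of $f$ outside $tN$, then $V_\ell^*V_\ell\psi=\lambda_f^\sharp(\ell)\psi$, where
\begin{align}
\sum_{(\ell,tN)=1}\lambda^\sharp_f(\ell)\ell^{-s}=\frac{\zeta^{tN}(s-\frac12)\,\zeta^{tN}(s+\frac12)\,L^{tN}(s,f)}{\zeta^{tN}(2s+1)}.\label{sharp}
\end{align}
In particular $\lambda_f^\sharp(p)=\lambda_f(p)+p^{1/2}+p^{-1/2}>0$. These two facts are proved in \cite{KS} for $t=N=1$, by a computation which involves only the primes dividing $\ell$. For any $t$ and $N$ prime to $\ell$, it shows that the Petersson adjoint of $V_\ell$ is
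\[
\varphi\mapsto\ell^{k/2-3}\sum_{X\in(\Z/\ell\Z)^2}\sum_M\varphi(\tau,z/\sqrt\ell)\,\big|\,(M/\sqrt\ell)\,\big|\,X,
\]
with $M$ running over the usual upper triangular representatives of determinant $\ell$. Its Fourier expansion is that of $\ell^{k-3/2}V_\ell^*\varphi$.

A form $[t,r,n]$ is primitive at the primes dividing $\ell$, and for such forms Andrianov's formula for $T(\ell)$ (\cite{An}) is the formula defining $V_\ell^*$. So the Fourier--Jacobi coefficients of an eigenform $F\in S_k$ satisfy
\begin{align}
V_\ell^*\varphi_{t\ell}=\lambda_F(\ell)\,\varphi_t,\qquad(\ell,t)=1.\label{Vstar}
\end{align}

We also use the newform theory of Skoruppa and Zagier \cite{SZ} for $N=1$. A newform $\psi$ of index $t$ corresponds to an elliptic newform $f$ of weight $2k-2$, level $t$ and root number $-1$. In square-free index $u$, the cusp forms having the eigenvalues of $f$ at almost all primes are the multiples of $V_{u/t}\psi$ if $t\mid u$, and are zero otherwise.

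Let $t$ be $1$ or an odd prime, and let $S$ be a finite set of primes containing those dividing $2t$. Let $\cD(S,t)$ be the set of $D$ such that $I_{p,-1}(D)=1$ for $p\in S\setminus\{t\}$, and $t\parallel D$ if $t>1$. Its elements are $\equiv3\pmod8$, so its square-free elements are fundamental.

\begin{lem}\label{testseq}
Let $\psi$ be a newform of index $t$, and let $c$ be the product of $C_\psi$ with the indicator function of $\cD(S,t)$. Then $c\neq0$, and
\begin{align}
\sumf_{D\leq Y}|c(D)|^4\ll Y^{1+\eps}.\label{fourth}
\end{align}
\end{lem}

\begin{proof}
By Waldspurger's formula \cite{Wa}, $|c(D)|^2\ll L(\frac12,f\times\chi_D)$ for fundamental $D$. So \eqref{fourth} follows from the approximate functional equation and the quadratic large sieve \cite{HB}.

If $\chi_D(t)=1$, then $f\times\chi_D$ has root number $+1$. By \cite[Theorem B]{FH} there is such a fundamental $D$, with all $p\in S\setminus\{t\}$ inert, for which $L(\frac12,f\times\chi_D)\neq0$. Then $C_\psi(D)\ne0$ by \cite[II.4, Corollary 1]{GKZ}. Hence $c_1=C_\psi\prod_{p\in S\setminus\{t\}}I_{p,-1}$ is non-zero. This finishes the proof if $t=1$.

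Let $t>1$. The cusp form $h$ attached to $c_1$ has level $4N_1t$ with $t\nmid N_1$. Let $U(t)$ be the operator $\sum b(n)q^n\mapsto\sum b(tn)q^n$. By \cite[Theorem 2]{Ko}, $h|U(t)^2=\pm t^{k-2}h$. Suppose $c=0$. Then $h|U(t)$, which has level $4N_1t$, is supported on multiples of $t$. By \cite[Lemma 7]{SS}, $h|U(t)^2$ has level $4N_1$, and hence so does $h$. This is impossible, because $f$ has level $t$.
\end{proof}

\section{Eisenstein series and Rankin--Selberg convolutions}\label{sec:RS}

\subsection{The first term identity}
Let $F_1,F_2$ be Siegel cusp forms of weight $k$ on $\Gamma_0(N)\subset\Sp_2(\Z)$, with Fourier--Jacobi coefficients $\varphi_{1,t}$ and $\varphi_{2,t}$. Put $b(T)=a_{F_1}(T)\overline{a_{F_2}(T)}$ and
\[
R(s;F_1,F_2)=\sum_{T\bmod\SL_2(\Z)}\frac{b(T)}{\epsilon(T)D(T)^s},\qquad K(w;F_1,F_2)=\sum_{t\geq1}\frac{(\varphi_{1,t},\varphi_{2,t})}{t^w}.
\]
Write $Y={\rm Im}\,Z$ and $\Phi=F_1\overline{F_2}\det(Y)^k$. Let $E_N(Z,s)=\sum\det{\rm Im}(gZ)^s$ be the Siegel Eisenstein series of $\Gamma_0(N)$ at infinity. Unfolding gives
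\begin{align}
\int_{\Gamma_0(N)\backslash{\mathfrak h}_2}\Phi(Z)E_N(Z,s)\,d\mu(Z)=\Gamma_k(s)\,R(s;F_1,F_2),\label{unfold}
\end{align}
where $\Gamma_k(s)$ is $\Gamma(s+k-\frac32)\Gamma(s+k-2)$ times an exponential independent of $N$.

The unitary axis is $\sigma=3/4$. For $\sigma\geq3/4$, the Eisenstein series has at most simple poles, at $s=1$ and $s=3/2$ (\cite[Theorem 1.1]{KR}). The same then holds for $R$. The residue of $R$ at $3/2$ is the volume-normalized Petersson product of $F_1$ and $F_2$, times a positive constant depending only on $k$. We denote the corresponding norm by $\|\cdot\|$. Finally, $R$ is meromorphic of finite order, since Eisenstein series are (\cite{Mu}) and $\Phi$ decays exponentially.

\begin{prop}\label{firstterm}
The series $K(w)=K(w;F_1,F_2)$ continues meromorphically and is regular at $w=0$. With $R(s)=R(s;F_1,F_2)$,
\[
\Res_{s=3/2}R(s)=\frac\pi{12}\Res_{w=1}K(w),\qquad\Res_{s=1}R(s)=\frac14K(0).
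\]
\end{prop}

\begin{proof}
Let $E(z,w)$ be the Eisenstein series of $\SL_2(\Z)$, with residue $3/\pi$ at $w=1$, and let $z_T$ be the CM point of $T$. For $\Re (v),\Re (w)>1$ put
\begin{align}
W(v,w)=\sum_{t,D}\sum_{r\bmod2t}\frac{b([t,r]_D)}{t^wD^v}=2^{1+w}\sum_{T\bmod\SL_2(\Z)}\frac{b(T)\,E(z_T,w)}{\epsilon(T)\,D(T)^{v+w/2}}.\label{W}
\end{align}
By unfolding, $\Gamma(k-\frac32+v)\Gamma(k-2+v+w)W(v,w)$ is, up to an exponential, the integral of $\Phi$ against the Borel Eisenstein series $E_B(\lambda)$ of $\Gamma_0(N)$ built from $y_{22}^v(\det Y/y_{22})^{v+w}$. Its spectral parameter is $\lambda=(2v+2w-2,\,2v-1)$. The four positive coroots take on $\lambda$ the values
\[
2w-1,\qquad 2v-1,\qquad 2v+2w-2,\qquad 4v+2w-3.
\]
In particular $W$ is meromorphic on $\C^2$.

The second expression in \eqref{W} gives
\begin{align}
\Res_{w=1}W(v,w)=\frac{12}\pi R(v+\tfrac12),\qquad W(v,w)=\kappa(w)\,W(v+w-\tfrac12,1-w).\label{W1}
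\end{align}
Here $\kappa(w)=2^{2w-1}\hat\zeta(2w-1)/\hat\zeta(2w)$, where $\hat\zeta$ is the completed zeta function, so $\kappa$ has residue $6/\pi$ at $w=1$. The first expression gives
\begin{align}
\Res_{v=1}W(v,w)=K(w)\label{W2}
\end{align}
for large $\Re(w)$, which continues $K$. To justify taking this residue termwise, note that for $F_1=F_2$ all terms are non-negative and $W(v,2)$ has at most a simple pole at $v=1$. So $v-1$ times the $t$-th inner sum is $O(t^2)$ uniformly for $1<v\leq2$, and dominated convergence applies. The general case follows by Cauchy--Schwarz.

The singularities of $E_B$ are those of its constant term (\cite[IV.1.9]{MW}). Each intertwining operator in the constant term is a product of factors $\hat\zeta(x)/\hat\zeta(x+1)$, with $x$ among the four values above, and of normalized local operators. The latter are holomorphic when all four values have real part $>-1$.

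Near $(v,w)=(1,1)$ it follows that $(v-1)(w-1)W$ is holomorphic. Comparing \eqref{W1} and \eqref{W2} gives the first formula.

Now put $v=\frac12+\xi$ and $w=1+\eta$. Three singular lines pass through $\xi=\eta=0$, namely $\eta=0$, $\xi+\eta/2=0$ and $\xi+\eta=0$. On the line $\xi=0$ the series $E_B$ vanishes, by its functional equation. Indeed, the rank one intertwining operator there equals $-1$, because the principal series of $\SL_2$ induced from the trivial character is irreducible at every place. Hence
\[
W=\frac{\xi\,H(\xi,\eta)}{\eta\,(\xi+\eta/2)(\xi+\eta)}
\]
with $H$ holomorphic at the origin. Taking residues along $\eta=0$ and along $\xi+\eta=0$, and using \eqref{W1} and \eqref{W2}, we get
\[
\frac{12}\pi R(1+\xi)=\frac{H(\xi,0)}\xi,\qquad\kappa(1+\eta)K(-\eta)=\frac{2H(-\eta,\eta)}\eta .
\]
Thus $K(0)=\frac\pi3H(0,0)$ and $\Res_{s=1}R=\frac\pi{12}H(0,0)$.
\end{proof}

\subsection{A bound uniform in the level}
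Put $\omega(s)=(s-1)(s-\frac32)e^{s^2}$.

\begin{prop}\label{uniform}
Let $F\in S_k$, and let $G$ be a cusp form of weight $k$ on $\Gamma_0(N)$. For $\frac34+\eps\leq\sigma\leq\frac74$,
\[
\omega(s)R(s;F,G)\ll_{F,\eps}N^{3/2+\eps}\|G\|.
\]
\end{prop}

\begin{proof}
Let $\iota\ll N^{3+\eps}$ be the index of $\Gamma_0(N)$. Since $|F|\det(Y)^{k/2}$ is bounded, the normalized $L^2$-norm of $\Phi$ is $O(\|G\|)$. The integral \eqref{unfold} is $\iota$ times a normalized adelic integral. The section defining $E_N$ is the characteristic function of a subgroup of index $\iota$ in the maximal compact subgroup, so it has norm $\iota^{-1/2}$. On $\sigma=3/4$ the Siegel Eisenstein series occur in Langlands' spectral decomposition (\cite[Ch.~VI]{MW}). Bessel's inequality therefore gives
\[
\int_{\sigma=3/4}|\Gamma_k(s)R(s;F,G)|^2\,|ds|\ll\iota\,\|G\|^2.
\]
On $\sigma=2$ we use $\sum_{g\in\Gamma_0(N)\backslash\Sp_2(\Z)}|E_N(gZ,s)|^2\leq E_1(Z,2)^2$. Then Cauchy--Schwarz in \eqref{unfold} gives $\Gamma_k(s)R(s;F,G)\ll\iota^{1/2}\|G\|$.

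The quotient $\omega/\Gamma_k$ is bounded on both lines. Apply the Phragm\'en--Lindel\"of principle to $s\mapsto\int_{-1}^1(\omega R)(s+iy)\theta(y)\,dy$, for arbitrary measurable $\theta$ with $|\theta|\leq1$. We get $\int_{-1}^1|(\omega R)(s+iy)|\,dy\ll\iota^{1/2}\|G\|$ throughout $\frac34\leq\sigma\leq2$. The mean value inequality on discs of radius $\eps$ finishes the proof.
\end{proof}

\subsection{Convolution with a Saito--Kurokawa lift}
Let $4\mid N$, and let $c$ be a sequence of level $N$ supported on $D\equiv3\pmod8$, with cusp form $h$. Put $\vartheta(\tau,z)=\sum_{r\ \rm odd}q^{r^2/4}e^{2\pi irz}$. Then $h(\tau)\vartheta(4\tau,0)$ is a cusp form of weight $k$ on $\Gamma_0(4N)$ and a power series in $q^4$. So $h(\tau/4)\vartheta(\tau,0)$ is a cusp form on $\Gamma_0(N)$. The quotient $\vartheta(\tau,z)/\vartheta(\tau,0)$ transforms with weight $0$ and index $1$ under $\Gamma_0(4)$. Hence $h(\tau/4)\vartheta(\tau,z)$ is a Jacobi cusp form of index $1$ on $\Gamma_0(N)$. By Ibukiyama \cite{Ib}, its lift $G=G_{c,N}$, with coefficients
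\begin{align}
a_G(T)=\sum_{e\mid T,\ (e,N)=1}e^{1/2}\,c(D(T)/e^2),\label{lift}
\end{align}
is a Siegel cusp form of weight $k$ on $\Gamma_0(N)$.

\begin{prop}\label{KS}
Suppose that $c$ belongs to $f$. Then $\|G\|^2\ll_{f,\eps}N^\eps\langle c,c\rangle$. For an eigenform $F\in S_k$ and large $\Re(w)$,
\[
K(w;F,G)=\frac{L^N(w+\frac12,F)}{\zeta^N(2w+2)}\sum_{u\mid N^\infty}\frac{\langle C_{\varphi_u},c\rangle}{u^w}.
\]
\end{prop}

\begin{proof}
We follow \cite{KS}. Let $g_t$ be the Fourier--Jacobi coefficients of $G$, and let $u\mid N^\infty$ and $(\ell,N)=1$. By \eqref{lift}, $a_{g_u}(T)=c(D(T))$ and $g_{u\ell}=V_\ell g_u$. So \eqref{adjoint} and \eqref{Vstar} give $(\varphi_{u\ell},g_{u\ell})=\ell^{-1/2}\lambda_F(\ell)\langle C_{\varphi_u},c\rangle$. The formula follows from \eqref{HeckeF}.

In the same way \eqref{sharp} gives
\[
K(w;G,G)=\frac{\zeta^N(w)\,\zeta^N(w+1)\,L^N(w+\frac12,f)}{\zeta^N(2w+2)}\sum_{u\mid N^\infty}\frac{(g_u,g_u)}{u^w}.
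\]
The congruence $r^2\equiv-D\pmod{4u}$ has $O(u^{2/3})$ solutions, uniformly in $D$. So $(g_u,g_u)\ll u^{2/3}\langle c,c\rangle$, and the residue at $w=1$ is $O(N^\eps\langle c,c\rangle)$. Now use the first formula of Proposition \ref{firstterm}.
\end{proof}

\section{Local densities of the residue}\label{sec:Res}

Fix $F$, $t$, $\psi$ and $S_0$ as in Theorem \ref{Main-T2}, and let $f$ correspond to $\psi$. We take $p_0$ large enough for finitely many inequalities with absolute constants to hold. Let $c_0$ be the sequence of Lemma \ref{testseq} for $S=S_0$. We regard it as having a level which is divisible by $4$ and whose prime divisors are exactly the elements of $S_0$. The densities $\delta_p$ of Lemma \ref{density} refer to $c_0$. For square-free $D$ put
\[
x(D)=B_F(D)\overline{c_0(D)}.
\]
By \eqref{Bmean} and \eqref{fourth},
\begin{align}
\sumf_{D\leq Y}|x(D)|\ll Y^{3/2+\eps}.\label{xmean}
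\end{align}

For $p\notin S_0$ we use the multiplications by $I_{p,\chi}$, and the two operators
\begin{align*}
U_p'c(D)&=p^{1/2}\bigl(\lambda_f(p)c(D)-c(p^2D)\bigr)=\chi_D(p)c(D)+p^{1/2}c(D/p^2),\\
U_p''c(D)&={\bf 1}_{p\mid D}\,c(D).
\end{align*}
They act on sequences of level prime to $p$ which belong to $f$. By its first expression, $U'_p$ multiplies the level only by $p$, while $U_p''$ multiplies it by $p^2$ (\cite[\S3]{SS}). Operators at different primes commute, and all of them preserve the property of belonging to $f$. The next proposition is proved in \S\ref{sec:Local}.

\begin{prop}\label{local}
For $p\notin S_0$ and $\chi\in\{0,\pm1\}$ there are holomorphic functions on $\sigma>3/4$,
\begin{gather*}
P_p(s,\chi)=1+O(p^{1/2-2\sigma}),\qquad P_p'(s,\chi)=\chi+O(p^{1-2\sigma}),\\
P''_p(s,\chi)=1-\chi^2+O(p^{1/2-2\sigma}),
\end{gather*}
with the following properties. All implied constants are absolute.
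\begin{itemize}
\item[(i)] Let $c$ be obtained from $c_0$ by applying one of $I_{p,\chi_0}$, $U'_p$, $U''_p$ at each prime $p$ of a finite set $\Sigma$ disjoint from $S_0$. Let $N$ be its level, with prime divisors $S_0\cup\Sigma$. Then for $\sigma>3/2$,
\begin{align}
R(s;F,G_{c,N})=\sumf_Dx(D)D^{-s}\prod_{p\notin S_0}\Psi_p(s,\chi_D(p)).\label{factor}
\end{align}
Here $\Psi_p=P_p$ for $p\notin\Sigma$. For $p\in\Sigma$, $\Psi_p$ is ${\bf 1}_{\chi=\chi_0}$, $P'_p$ or $P''_p$ respectively.
\item[(ii)] There are holomorphic functions on $\sigma>3/4$, independent of $\chi$,
\[
y_p(s)\ll p^{-2\sigma},\qquad z_p(s)\ll p^{-1/2-2\sigma},\qquad Y_p(s)=1+O(p^{1/2-2\sigma}),
\]
such that $P_p+y_pP_p'+z_pP''_p=Y_p$ for all three values of $\chi$.
\end{itemize}
\end{prop}

Consider any family $\Psi=(\Psi_p)_{p\notin S_0}$ of functions $\Psi_p(s,\chi)$, holomorphic on $\sigma>3/4$, with $\Psi_p=P_p$ for almost all $p$. Let $\cZ(s;\Psi)$ denote the right-hand side of \eqref{factor}. Define
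\begin{align}
M_F=\frac{\langle c_0,c_0\rangle}4\cdot\frac{(\varphi_t,\psi)}{(\psi,\psi)}\cdot\frac{L^{S_0}(\frac12,F)}{\zeta^{S_0}(2)}.\label{MF}
\end{align}
For $p\notin S_0$ put $q_p=\zeta_p(2)/L_p(\frac12,F)\neq0$ and
\begin{align}
\rho_p(-1)=q_p\,\delta_p(I_{p,-1}),\qquad\rho_p(0)=q_p\,\delta_p(I_{p,0})\Bigl(1+\frac{\lambda_F(p)}{\lambda_f^\sharp(p)}\Bigr).\label{rho}
\end{align}
Define $\rho_p(1)$ by the relation $\sum_\chi\rho_p(\chi)P_p(1,\chi)=1$. All three numbers are $O(1)$, so
\begin{align}
\rho_p^\flat:=\sum_\chi\rho_p(\chi)=1+O(p^{-3/2}).\label{rhoflat}
\end{align}
In particular $\rho_p^\flat\ne0$, since $p>p_0$.

\begin{prop}\label{residue}
The function $\cZ(s;\Psi)$ continues holomorphically to $\sigma>3/4$, except for at most a simple pole at $s=1$, and
\[
\Res_{s=1}\cZ(s;\Psi)=M_F\prod_{p\notin S_0}\ \sum_\chi\rho_p(\chi)\Psi_p(1,\chi).
\]
\end{prop}

\begin{proof}
Since $P_p(s,1)\neq0$, every $\Psi_p$ is a linear combination of $P_p$, ${\bf 1}_{\chi=-1}$ and ${\bf 1}_{\chi=0}$ with coefficients holomorphic in $s$. Both sides are multilinear in the $\Psi_p$. So we may assume that $\cZ(s;\Psi)=R(s;F,G_{c,N})$, where
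\begin{align}
c=c_0\prod_{p\mid a}I_{p,-1}\prod_{p\mid b}I_{p,0}\label{cab}
\end{align}
for coprime square-free $a,b$ prime to $S_0$.

Let $u\mid N^\infty$ and $c(D)\neq0$. Each $p\mid N$ is either inert for $D$ or divides $D$ exactly once. So $-D$ is a square modulo $4u$ only if $u\mid tb$. The sum in Proposition \ref{KS} is therefore finite. In particular $K(w;F,G_{c,N})$ is regular at $w=1$, and $R$ has no pole at $3/2$.

Since $c$ belongs to $f$, only the component of $\varphi_u$ with the eigenvalues of $f$ contributes to $\langle C_{\varphi_u},c\rangle$. This component is zero unless $u=t\ell$ with $\ell\mid b$, and then it equals $\mu_\ell V_\ell\psi$ for a scalar $\mu_\ell$. By \eqref{adjoint}, \eqref{sharp} and \eqref{Vstar},
\[
\mu_\ell=\frac{(\varphi_{t\ell},V_\ell\psi)}{(V_\ell\psi,V_\ell\psi)}=\frac{\lambda_F(\ell)}{\lambda^\sharp_f(\ell)}\cdot\frac{(\varphi_t,\psi)}{(\psi,\psi)}.
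\]
If $c(D)\neq0$, there is exactly one $r$ modulo $2t\ell$ with $r^2\equiv-D\pmod{4t\ell}$, and $[t\ell,r]_D$ is primitive. Hence $C_{V_\ell\psi}(D)=C_\psi(D)=c(D)$ for such $D$. Consequently
\[
K(0;F,G_{c,N})=\frac{L^N(\frac12,F)}{\zeta^N(2)}\cdot\frac{(\varphi_t,\psi)}{(\psi,\psi)}\,\langle c,c\rangle\prod_{p\mid b}\Bigl(1+\frac{\lambda_F(p)}{\lambda^\sharp_f(p)}\Bigr).
\]
We factor $\langle c,c\rangle$ by Lemma \ref{density}. Proposition \ref{firstterm} then shows that the residue at $s=1$ is $M_F\prod_{p\mid a}\rho_p(-1)\prod_{p\mid b}\rho_p(0)$, as claimed.
\end{proof}

\section{Average of Bessel periods over fundamental discriminants}\label{sec:Av}

\subsection{The sieve}
We keep the notation of \S\ref{sec:Res}. For coprime square-free $a,b$ prime to $S_0$, put
\[
Z_{a,b}(s;F)=\sumf_Dx(D)D^{-s}\prod_{p\mid a}I_{p,-1}(D)\prod_{p\mid b}I_{p,0}(D),\qquad\sigma>3/2.
\]

\begin{thm}\label{sieve}
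The series $Z_{a,b}(s;F)$ continues holomorphically to $\sigma>51/52$, except for at most a simple pole at $s=1$, and
\[
\Res_{s=1}Z_{a,b}(s;F)=M_F\prod_{p\mid a}\rho_p(-1)\prod_{p\mid b}\rho_p(0)\prod_{p\notin S_0,\ p\nmid ab}\rho_p^\flat.
\]
\end{thm}

The case $a=b=1$ is Theorem \ref{Main-T2}, in view of \eqref{MF}, \eqref{rhoflat} and Lemma \ref{testseq}.

\begin{proof}
Let $c$ be the sequence \eqref{cab}, of level $N_1$, and let $S_1$ be the set of primes dividing $N_1$. Implied constants may depend on $F$, $c$ and $\eps$. Let $m,n$ run over coprime square-free integers prime to $N_1$. Put
\[
c_{m,n}=\prod_{p\mid m}U'_p\prod_{p\mid n}U''_p\,c,\qquad R_{m,n}(s)=R(s;F,G_{c_{m,n},\,N_1mn^2}),
\]
and extend $y_p$ and $z_p$ multiplicatively. By Proposition \ref{local}, for $\sigma>3/2$,
\begin{align}
Z_{a,b}(s;F)\prod_{p\notin S_1}Y_p(s)=\sum_{m,n}y_m(s)z_n(s)R_{m,n}(s),\label{sieveid}
\end{align}
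with absolute convergence. The product on the left is holomorphic and non-zero for $\sigma>3/4$.

For powers of two $A,B\geq1$, let $J_{A,B}(s)$ be the part of the right-hand side with $A\leq m<2A$ and $B\leq n<2B$. Insert the expansion \eqref{factor} and write $J_{A,B}=J^{\leq}+J^{>}$, according as $D\leq A$ or $D>A$. The finite sum $J^{\leq}$ is holomorphic for $\sigma>3/4$. So this decomposition continues $J^>$ to that half-plane.

\smallskip
{\it Small discriminants.} For $\sigma\geq\frac34+\eps$, the bounds of Proposition \ref{local} and \eqref{xmean} give
\begin{align}
J^{\leq}(s)\ll(AB)^\eps A^{1-2\sigma}B^{1/2-2\sigma}\sumf_{D\leq A}\frac{|x(D)|}{D^{3/4}}\ll(AB)^{2\eps}A^{7/4-2\sigma}B^{-1}.\label{small}
\end{align}

\smallskip
{\it The line $\sigma=\frac34+\eps$.} By its second expression, $U'_p$ at most doubles the norm of a sequence. Hence Lemma \ref{density} gives $\langle c_{m,n},c_{m,n}\rangle\ll m^\eps n^{-1}$. By Propositions \ref{uniform} and \ref{KS},
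\[
\omega(s)R_{m,n}(s)\ll(mn)^{O(\eps)}m^{3/2}n^{5/2}.
\]
On this line $y_mz_n\ll m^{-3/2}n^{-2}$. Summing over $m,n$ and subtracting \eqref{small}, we get
\begin{align}
\omega(s)J^>(s)\ll(AB)^{O(\eps)}A\,B^{3/2}\qquad(\sigma=\tfrac34+\eps).\label{left}
\end{align}

\smallskip
{\it The line $\sigma=\frac32+\eps$.} Here $\prod_{p\notin S_1}P_p(s,\chi_D(p))$ is bounded, and
\[
P'_p/P_p=\chi+O(p^{-2}),\qquad P''_p/P_p=1-\chi^2+O(p^{-2}).
\]
Expand the products over $p\mid m$ and $p\mid n$. Write $m=m_1m_2$ and $n=n_1n_2$, where $m_2$ and $n_2$ collect the primes at which the $O$-term is taken. The main terms contribute $\chi_D(m_1){\bf 1}_{n_1\mid D}$. This vanishes unless $(m_1,n_1)=1$, so that condition may be dropped. With $d(D)$ the divisor function, we obtain
\[
J^>(s)\ll B^{-7/2}\sum_{m_2<2A}\sum_{n_2}m_2^{-5+\eps}n_2^{-2+\eps}\sumf_{D>A}\frac{d(D)\,|x(D)\,Q(D)|}{D^{3/2+\eps}}.
\]
Here $Q(D)=\sum_{m_1}y_{m_1}(s)\chi_D(m_1)$, summed over the square-free $m_1\in[A',2A')$ prime to $N_1m_2n_2$, and $A'=A/m_2$.

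We have $y_{m_1}\ll A'^{-3}$, so $Q(D)\ll A'^{-2}$. Heath-Brown's large sieve \cite[Theorem 1]{HB} states that, for any $\eta>0$,
\[
\sum_{D\leq Y}\Bigl|\sum_{m\leq M}\alpha_m\Bigl(\frac mD\Bigr)\Bigr|^2\ll_\eta(YM)^\eta(Y+M)\sum_m|\alpha_m|^2,
\]
both variables being odd and square-free. Our $D$ are $\equiv3\pmod4$, so $\chi_D(m_1)=\bigl(\frac{m_1}D\bigr)$. For $Y\geq A$, summing over such $D\leq Y$, it follows that $\sum^\flat|Q(D)|^2\ll Y^{1+2\eta}A'^{-5}$, and then that $\sum^\flat|Q(D)|^4\ll Y^{1+2\eta}A'^{-9}$. By H\"older's inequality, \eqref{Bmean} and \eqref{fourth},
\[
\sumf_{D\leq Y}d(D)\,|x(D)Q(D)|\ll Y^{O(\eta)}\cdot Y\cdot Y^{1/4}\cdot(YA'^{-9})^{1/4}=Y^{3/2+O(\eta)}A'^{-9/4}.
\]
Take $\eta$ small in terms of $\eps$, and sum over dyadic $Y$ and over $m_2,n_2$. We get
\begin{align}
\omega(s)J^>(s)\ll A^{-9/4}B^{-7/2}\qquad(\sigma=\tfrac32+\eps).\label{right}
\end{align}

\smallskip
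{\it Conclusion.} The function $\omega J^>$ is holomorphic and bounded between the two lines. Write $\sigma=\frac34+\frac34\theta$. By \eqref{left}, \eqref{right} and the three lines theorem,
\[
\omega(s)J^>(s)\ll(AB)^{O(\eps)}A^{1-13\theta/4}B^{3/2-5\theta}.
\]
Both exponents are negative if $\theta>4/13$, that is, if $\sigma>51/52$. So are those in \eqref{small}. Hence $\sum_{A,B}\omega J_{A,B}$ converges locally uniformly for $\sigma>51/52$. This continues \eqref{sieveid}, and shows that residues may be computed term by term.

By Proposition \ref{residue}, no term has a pole at $s=3/2$. The residues at $s=1$ form an absolutely convergent series with sum
\[
M_F\prod_{p\mid a}\rho_p(-1)\prod_{p\mid b}\rho_p(0)\prod_{p\notin S_1}\sum_\chi\rho_p(\chi)\,(P_p+y_pP'_p+z_pP''_p)(1,\chi).
\]
The factor at $p\notin S_1$ equals $Y_p(1)\rho_p^\flat$. Dividing by $\prod_{p\notin S_1}Y_p(1)$ finishes the proof.
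\end{proof}

\subsection{Proof of Theorem \ref{Main-T1}}
Formula \eqref{FM} shows that (i) implies (ii), and (ii) trivially implies (iii). Assume (iii). Then for every sequence $c$ supported on the $D\equiv3\pmod8$ with $\chi_D(p)=-1$ for all $p\in S$,
\begin{align}
\sumf_DB_F(D)\overline{c(D)}D^{-s}\quad\text{converges absolutely for }\sigma>1-\delta.\label{hyp}
\end{align}
Write $F=F_0+F_1+\dots+F_h$. Here $F_0$ lies in the Maass space, and $F_1,\dots,F_h$ are non-zero non-lifts with distinct systems of eigenvalues.

\smallskip
{\it Step 1: $F_0=0$.} Otherwise the first Fourier--Jacobi coefficient of $F_0$ is a sum $\psi_1+\dots+\psi_g$ of non-zero eigenforms with distinct eigenvalues. Choose $S_0\supset S$ containing all $p\leq p_0$ and so large that $20g\sum_{p\notin S_0}p^{-2}<\frac12$. Let $c_j$ be the restriction of $C_{\psi_j}$ to $\cD(S_0,1)$, and put $c=\sum_jc_j$. The $c_j$ are mutually orthogonal, and non-zero by Lemma \ref{testseq}. So \eqref{psquare} gives
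\[
\liminf_{v\to1+}\,(v-1)\sumf_D|c(D)|^2D^{-v}\geq\tfrac12\langle c,c\rangle>0.
\]
For square-free $D\in\cD(S_0,1)$ we have $B_{F_0}(D)=c(D)\sum_T\epsilon(T)^{-1}$. The last sum is $D^{1/2+o(1)}$ by Siegel's theorem. Thus $\sum^\flat B_{F_0}(D)\overline{c(D)}D^{-s}$ has non-negative coefficients and abscissa of convergence $3/2$. By Landau's theorem it is singular at $s=3/2$. But \eqref{hyp}, together with Theorem \ref{Main-T2} for each pair $(F_i,\psi_j)$ with $i\geq1$, shows that it is holomorphic for $\sigma>1$. This is a contradiction.

\smallskip
{\it Step 2: $L(\frac12,F_i)=0$ for all $i\geq1$.} Suppose that $L(\frac12,F_1)\neq0$, and let $\varphi_u$ denote the Fourier--Jacobi coefficients of $F_1$. Some primitive $T$ has $a_{F_1}(T)\neq0$, and $T$ represents infinitely many primes (see \cite[\S2]{Sa}). So $\varphi_u\neq0$ for an odd prime $u\notin S$. If $\varphi_u$ is not orthogonal to some newform $\psi$ of index $u$, put $t=u$. Otherwise $(\varphi_u,V_u\psi)\neq0$ for an eigenform $\psi$ of index $1$; then $(\varphi_1,\psi)\neq0$ by \eqref{adjoint} and \eqref{Vstar}, and we put $t=1$.

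Choose $S_0\supset S$ as in Theorem \ref{Main-T2}. Then $M_{F_1}\neq0$. We use the same $t$, $\psi$ and $S_0$ for all the $F_i$, and mark the local quantities attached to $F_i$ with an index $i$.

For $j\geq2$ we have $\lambda_{F_j}(p)\neq\lambda_{F_1}(p)$ for infinitely many $p$. Indeed, otherwise Chebotarev's theorem, applied to the Galois representations of \cite{We}, shows that the Satake parameters agree at almost all primes. They then agree at all primes, by the transfer to ${\bf GL}_4$ (\cite{PSS}) and strong multiplicity one. So we can choose distinct primes $p_2,\dots,p_h\notin S_0$ with $\lambda_{F_j}(p_j)\neq\lambda_{F_1}(p_j)$.

For every factorization $p_2\cdots p_h=ab$, the residues of the $Z_{a,b}(s;F_i)$ at $s=1$ add up to zero, by \eqref{hyp}. The densities in \eqref{rho} do not depend on $i$. They are positive: $\delta_p(I_{p,0})$ by Lemma \ref{density}, and $\delta_p(I_{p,-1})$ by Lemma \ref{testseq} for the set $S_0\cup\{p\}$. Dividing by them in Theorem \ref{sieve}, we find
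\[
\sum_{i=1}^h\nu_i\prod_{p\mid b}\Bigl(1+\frac{\lambda_{F_i}(p)}{\lambda_f^\sharp(p)}\Bigr)=0\qquad\text{for all }b\mid p_2\cdots p_h,
\]
where
\[
\nu_i=M_{F_i}\prod_{j=2}^hq_{i,p_j}\prod_{p\notin S_0\cup\{p_2,\dots,p_h\}}\rho^\flat_{i,p}.
\]
The numbers $\nu_i$ do not depend on $b$, and $\nu_1\ne0$. A linear combination of these relations is
\[
\sum_{i=1}^h\nu_i\prod_{j=2}^h\bigl(\lambda_{F_i}(p_j)-\lambda_{F_j}(p_j)\bigr)=0.
\]
The terms with $i\geq2$ vanish and the term with $i=1$ does not. This contradiction shows that $F\in\cK_k$.\qed

\subsection{Proof of Corollary \ref{Main-C}}
The space $\cK_k$ is a sum of full Hecke eigenspaces, so eigenforms outside it are orthogonal to it. In (i), $F-F'$ is orthogonal to $\cK_k$, and it lies in $\cK_k$ by Theorem \ref{Main-T1}. So it is zero.

For (ii), Theorem \ref{Main-T1} allows us to scale $F$ so that one of the numbers $D^{k/2-3/4}B_F(D)$ is $1$. Suppose that $\alpha\in{\rm Aut}(\C)$ fixes all of them. Applying $\alpha$ to the unnormalized Fourier coefficients gives an eigenform $F^\alpha\in S_k$ with the same periods. By (i), $F^\alpha=F$, so $\alpha$ fixes the Hecke eigenvalues.\qed

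\section{Computation of the local factors}\label{sec:Local}

We prove Proposition \ref{local}. All implied constants in this section are absolute.

\subsection{Class sums for non-fundamental discriminants}
Let $D$ be fundamental and $l,m\geq1$. Sugano's formula for the spherical Bessel function (\cite{Su}; see \cite[\S2]{KST} for the classical formulation) gives
\begin{align}
\sum_{\substack{T\bmod\SL_2(\Z)\ {\rm primitive}\\ D(T)=Dm^2}}\frac{a_F(lT)}{\epsilon(T)}=B_F(D)\prod_pA_p\bigl({\rm ord}_pl,\,{\rm ord}_pm,\,\chi_D(p)\bigr),\label{Sugano}
\end{align}
with $A_p(0,0,\chi)=1$. The series $\sum_{i,j}A_p(i,j,\chi)p^{-j/2}X^iY^j$ is rational. Its numerator has bounded degree and bounded coefficients. Its denominator is the product of a quartic in $X$ and a quartic in $Y$, with constant terms $1$, whose roots are monomials in the Satake parameters. These roots have absolute value $1$, so
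\begin{align}
A_p(i,j,\chi)\ll(i+1)^3(j+1)^3p^{j/2}.\label{Abound}
\end{align}

We also need the first values, and we drop $p$ and $\chi$ from the notation. There are $1+\chi$ primitive ideals of norm $p$ and $\chi+\chi^2$ of norm $p^2$. Take the $T$-th coefficients of $F|T(p)$ and $F|T(p^2)$ and the $pT$-th coefficient of $F|T(p)$, and sum over the classes $T$ of discriminant $-D$. This gives
\begin{align*}
\lambda_F(p)&=A(1,0)+p^{-1/2}(1+\chi),\\
\lambda_F(p^2)&=A(2,0)+p^{-1/2}(1+\chi)A(1,0)+p^{-1}(\chi+\chi^2),\\
\lambda_F(p)A(1,0)&=A(2,0)+1+p^{-1/2}\bigl((1+\chi)A(1,0)+A(0,1)\bigr).
\end{align*}
Hence $A(1,0)$, $A(2,0)$ and
\begin{align}
p^{-1/2}A(0,1)=A(1,0)^2-A(2,0)-1\label{A01}
\end{align}
are polynomials in $\chi p^{-1/2}$ of bounded degree with bounded coefficients.

\subsection{The factorization}
Every positive form is uniquely $lT$ with $T$ primitive, and $D(T)=Dm^2$ with $D$ fundamental. For $c$ as in Proposition \ref{local}(i), the coefficient $a_G(lT)$ vanishes unless $D\in\cD(S_0,t)$ and $lm$ is prime to $S_0$. Insert \eqref{gamma}, \eqref{lift} and \eqref{Sugano} into the definition of $R$. This gives \eqref{factor} with
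\begin{align*}
P_p(s,\chi)&=\sum_{i,j\geq0}A_p(i,j,\chi)\,p^{-2(i+j)s}\sum_{e=0}^ip^{e/2}\gamma_p(i+j-e,\chi),\\
P'_p(s,\chi)&=\chi+p^{1/2}\sum_{i+j\geq1}A_p(i,j,\chi)\,\gamma_p(i+j-1,\chi)\,p^{-2(i+j)s},\\
P''_p(s,\chi)&=1-\chi^2+\sum_{i+j\geq1}A_p(i,j,\chi)\,\gamma_p(i+j,\chi)\,p^{-2(i+j)s}.
\end{align*}
We have $\gamma_p(n,\chi)\ll n+1$. So \eqref{Abound} gives holomorphy and the three stated estimates for $\sigma>3/4$. Together with \eqref{xmean}, it also justifies the rearrangement for $\sigma>3/2$. This proves (i).

\subsection{The sieve weights}
The coefficient of $p^{-2s}$ in $P_p$ is
\[
A(1,0)\bigl(p^{1/2}+\gamma_p(1,\chi)\bigr)+A(0,1)\gamma_p(1,\chi),\qquad\gamma_p(1,\chi)=\lambda_f(p)-\chi p^{-1/2}.
\]
By \eqref{A01} we therefore have
\begin{align}
P_p(s,\chi)=1+p^{1/2-2s}\,H_p(\chi p^{-1/2})+O(p^{1-4\sigma})\label{Pexp}
\end{align}
for a polynomial $H_p$ of bounded degree with bounded coefficients.

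For a function $g$ on $\{0,\pm1\}$ put
\[
\Delta_1g=\tfrac12\bigl(g(1)-g(-1)\bigr),\qquad\Delta_2g=g(0)-\tfrac12\bigl(g(1)+g(-1)\bigr).
\]
Then $g$ is constant if and only if $\Delta_1g=\Delta_2g=0$. Note that $\Delta_1$ kills constants, and $\Delta_2$ kills both $1$ and $\chi$. Since $p^{1-4\sigma}\leq p^{-1/2-2\sigma}$ for $\sigma>3/4$, \eqref{Pexp} gives
\[
\Delta_1P_p\ll p^{-2\sigma},\qquad\Delta_2P_p\ll p^{-1/2-2\sigma}.
\]
The condition that $P_p+y_pP'_p+z_pP''_p$ be independent of $\chi$ is the linear system
\[
\begin{bmatrix}1+O(p^{-1/2})&O(p^{-1})\\O(p^{-1/2})&1+O(p^{-1})\end{bmatrix}\begin{bmatrix}y_p\\z_p\end{bmatrix}=-\begin{bmatrix}\Delta_1P_p\\\Delta_2P_p\end{bmatrix},
\]
whose entries are holomorphic in $s$. For $p>p_0$ it has a unique solution, which is holomorphic and satisfies $y_p\ll p^{-2\sigma}$ and $z_p\ll p^{-1/2-2\sigma}$. The common value $Y_p$ is $1+O(p^{1/2-2\sigma})$. This proves (ii).\qed

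\end{document}
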